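# Transitivity in Untyped Step-Indexed Logical Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The indexed PER model of Appel and McAllester is the prototype of step-indexed relational models, and it is defined on untyped terms. In 2006 Ahmed observed that the expected proof of its transitivity does not go through, and left open whether the model is a PER at all. We show that it is not. Transitivity fails for three closed, well-typed, first-order functions, and the transitive closure is still incomplete for contextual equivalence.

We then show that transitivity does not require syntactic typing. We modify two clauses of the model, and prove that the resulting relation is transitive on arbitrary untyped terms and fully abstract on well-typed ones. The proof rests on an interpolation theorem: between two values related at a finite index there is a well-typed value that is related to the second at every index. Finally, we prove transitivity for an untyped Kripke logical relation for higher-order store and `call/cc`, at interfaces that do not expose references.

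## 1 Introduction

Step-indexed logical relations are a standard tool for proving programs equivalent. They were introduced by Appel and McAllester [2], who interpreted types as indexed relations on *untyped* terms. The absence of typing conditions matters, because it lets a model speak about low-level code and about ill-typed implementations of safe interfaces [3, 13].

Appel and McAllester called their construction a PER model. Ahmed [1] found that a direct proof of its transitivity fails, and left the PER status of the model open. She obtained a transitive relation by building syntactic typing into the definition. In this paper we answer the question negatively, and we construct transitive models that remain untyped.

The question has a practical side. Equivalence proofs are usually split into stages, and without transitivity the stages cannot be combined into a statement of the logical relation. Contextual equivalence offers no substitute when the programs have no syntactic type.

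**Overview and main difficulties.** Suppose that $e_1\le e_2$ and $e_2\le e_3$. To prove $e_1\le e_3$, we are given inputs $v,w$ that are related for $k$ steps, and a run of $e_1[v]$ with fewer than $k$ steps. The first hypothesis yields a run of $e_2[w]$. That run may be arbitrarily long, so the second hypothesis needs inputs related at arbitrarily large indices. Ahmed uses the pair $(w,w)$, which is available when $w$ is well typed. An untyped $w$ may misbehave as soon as the $k$ steps are spent.

This can happen in two ways. First, $w$ may be a data structure that is ill formed below depth $k$. Such values give a counterexample (Section 3), and we exclude them by not charging the index for data constructors.

Second, $w$ may be a function that goes wrong on arguments that take the left side too long. Such values are inherent in step-indexing, but they turn out to be harmless. We replace $w$ by a well-typed copy that diverges instead of going wrong, and show that the copy retains all the behavior that $v$ needs (Section 4).

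With higher-order store, the heap and the continuation are also trustworthy for only $k$ steps. We handle them by applying the second hypothesis in a different world, in which the existing right-hand heap is regarded as untyped (Section 5).

**Contributions.** We prove the following.

- The Appel–McAllester model is not transitive (Theorem 3.1), and its transitive closure is incomplete (Theorem 3.2).
- A modified untyped model is transitive (Theorem 4.1) and fully abstract (Theorem 4.2).
- An untyped Kripke model with higher-order store, `call/cc` and free type variables is transitive at reference-free interfaces (Theorem 5.1).

We first recall the original model. Related work is discussed in Section 6.

## 2 The Appel–McAllester Model

**Syntax and operational semantics.** Constructors come in four *families* $\kappa$: $\{\mathsf{unit}\}$, $\{\mathsf{pair}\}$, $\{\mathsf{inl},\mathsf{inr}\}$ and $\{\mathsf{fold}\}$, with the usual arities. Terms, values and evaluation contexts are

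$$
\begin{aligned}
e &::= x \mid \lambda x.e \mid e\,e \mid C(\bar e) \mid \mathsf{match}\ e\ \{C(\bar x)\Rightarrow e_C\}_{C\in\kappa}\\
v &::= \lambda x.e \mid C(\bar v)\\
K &::= [\,] \mid K\,e \mid v\,K \mid C(\bar v,K,\bar e)\mid \mathsf{match}\ K\ \{\dots\}.
\end{aligned}
$$

Values are closed. A step contracts, inside an evaluation context, either $(\lambda x.e)\,v$ or a match on a value whose constructor is in the expected family. Other eliminations of values are stuck. Reduction is deterministic. We write $()$ and $\langle e,e'\rangle$ for unit and pairs. The projections $\pi_i$ and $\mathsf{unfold}$ are one-branch matches.

**Types.** A type is a possibly infinite tree, with finitely many distinct subtrees, built from $1$, $\times$, $+$, $\mathsf{box}$ and $\to$. The constructor of $\mathsf{box}\,\tau$ is $\mathsf{fold}$. This covers equi-recursive types, and the iso-recursive type $\mu\alpha.\tau$ is the solution of $\alpha=\mathsf{box}\,\tau$.

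A type other than an arrow is a *data type*. It determines a family $\kappa$, and component types $\tau^C_i$ for each $C\in\kappa$. The typing rules are the usual ones, and reduction preserves types. Divergence and mutual recursion are definable by well-typed terms.

**The logical relation.** An *indexed relation* is a decreasing sequence $R_0\supseteq R_1\supseteq\cdots$ of relations on values. A subscript $\infty$ denotes the intersection over all indices. For closed terms, $(e,e')\in\mathcal E_k(R)$ means:

> if $e\to^j r$ with $j<k$ and $r$ irreducible, then $e'\to^* w$ for some $w$ with $(r,w)\in R_{k-j}$.

The model $\mathcal A$ consists of the following pairs.

- At a data type $\tau$, we have $(C(\bar v),C(\bar w))\in\mathcal A_k[\tau]$ if $C\in\kappa$ and $(v_i,w_i)\in\mathcal A_j[\tau_i^C]$ for all $i$ and all $j<k$.
- We have $(\lambda x.e,\lambda x.e')\in\mathcal A_k[\sigma\to\tau]$ if $(e[a/x],e'[b/x])\in\mathcal E_j(\mathcal A[\tau])$ for all $j<k$ and $(a,b)\in\mathcal A_j[\sigma]$.

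We write $\Gamma\vDash_{\mathcal A} e\le e':\tau$ if $(e\gamma,e'\gamma')\in\mathcal E_k(\mathcal A[\tau])$ for every $k$ and all substitutions $\gamma,\gamma'$ that are pointwise $\mathcal A_k$-related at the types in $\Gamma$. We write $\sim$ for approximation in both directions. No term is required to be well typed.

Appel and McAllester use unit (written $0:\mathsf{int}$), pairs and functions. Ahmed's account of their model uses booleans, $\mathsf{fold}$ and functions.

**Reasoning principles.** We also need a variant $\mathcal E^\circ_k(R)$ that imposes the condition above only when $r$ is a value. Thus it ignores runs that get stuck on the left.

**Lemma 2.1.** Both $\mathcal E$ and $\mathcal E^\circ$ are decreasing in $k$ and satisfy the following rules.

- *(Val)* $R_k\subseteq\mathcal E_k(R)$.
- *(Step)* If $e\to e_1$ and $(e_1,e')\in\mathcal E_j(R)$ for all $j<k$, then $(e,e')\in\mathcal E_k(R)$.
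- *(Expand)* If $e\to^*e_1$, $e'\to^*e_1'$ and $(e_1,e_1')\in\mathcal E_k(R)$, then $(e,e')\in\mathcal E_k(R)$.
- *(Bind)* Let $(e,e')\in\mathcal E_k(R)$. If $(K[v],K'[w])\in\mathcal E_j(R')$ for all $j\le k$ and $(v,w)\in R_j$, then $(K[e],K'[e'])\in\mathcal E_k(R')$.
- *(Limit)* If $(e,e')\in\mathcal E_\infty(R)$ and $e\to^*v$, then $e'\to^*w$ with $(v,w)\in R_\infty$.

Moreover, $\mathcal E^\circ$ satisfies *(Fail)*: it contains every pair whose left term never reaches a value.

*Proof.* For Bind, split the run of $K[e]$ at the point where $e$ becomes irreducible, say after $i$ steps, and use the second premise at $j=k-i$. For Limit, determinism shows that the same $w$ is obtained at all large indices. The other rules follow directly from the definitions. ∎

We use Val and Expand without mention.

## 3 Failure of Transitivity

In this section we give the counterexample, and show that passing to the transitive closure is not an adequate remedy.

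**Theorem 3.1 (Non-transitivity).** There are closed well-typed values $f,g,h$ of the same type such that $\vDash_{\mathcal A}f\sim g$ and $\vDash_{\mathcal A}g\sim h$, but not $\vDash_{\mathcal A}f\le h$. Hence neither $\le$ nor $\sim$ is transitive.

*Proof.* Let $T=((1\times1)\times1)\times1$. At type $T\to1$, take

$$
f=\lambda x.(),\qquad g=\lambda x.(\lambda y.())\,(),\qquad h=\lambda x.(\lambda y.())\,(\pi_1(\pi_1(\pi_1x))).
$$

The bodies of $f$ and $g$ reduce to $()$ on every argument, so $f\sim g$.

To compare $g$ and $h$, let $(a,b)\in\mathcal A_j[T]$.

- If $j=0$, there is nothing to prove.
- If $j=1$, only runs of length zero matter. Since $a$ is a pair, the bodies of both $g$ and $h$ can take a step on $a$, so again there is nothing to prove.
- If $j\ge2$, apply the pair clause at indices $2$, $1$ and $0$. It shows that all three projections succeed on $a$ and on $b$. Both bodies therefore reduce to $()$ on both arguments.

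Thus $g\sim h$.

Finally, let $a=\langle\langle(),()\rangle,()\rangle$. Any two pairs are related at index $0$ at a product type, so $(a,a)\in\mathcal A_1[T]$. On $a$, the body of $f$ is a value after zero steps, whereas the body of $h$ gets stuck at $\pi_1()$. Hence $(f,h)\notin\mathcal A_2[T\to1]$. ∎

The proof applies verbatim in the smaller calculus of Appel and McAllester. For the presentation with $\mathsf{fold}$, take $T=\mu\alpha.\mu\beta.\mu\gamma.\mathsf{bool}$, replace $\pi_1$ by $\mathsf{unfold}$ and $()$ by $\mathsf{true}$, and take $a=\mathsf{fold}(\mathsf{fold}(\mathsf{true}))$.

Now let $N=1+N$. Let $h_N:N\to1$ be the recursive function that removes $\mathsf{inr}$ constructors until it meets $\mathsf{inl}$, and then returns $()$. It is contextually equivalent to $\lambda x.()$, as follows at once from Theorem 4.2 below.

**Theorem 3.2 (Incompleteness of the closure).** There is no finite chain of closed terms $\lambda x.()=e_0\le e_1\le\dots\le e_n=h_N$ in $\mathcal A$ at type $N\to1$.

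*Proof.* Call $e$ *shallow* if, for some $d$, the term $e\,(\mathsf{inr}^d z)$ reaches a value for every value $z$. The term $\lambda x.()$ is shallow and $h_N$ is not. It suffices to show that if $e$ is shallow and $e\le e'$, then $e'$ is shallow.

Run $e\,(\mathsf{inr}^d\star)$, where $\star$ is a new value that cannot be eliminated. Every instance of $\star$ follows this run step for step. The run cannot be infinite. Nor can it get stuck, since then some instance would get stuck as well. So it reaches a value after some number $s$ of steps.

By Limit, $e$ and $e'$ reduce to abstractions that are related at every index. Put $j=s+1$ and $d'=\max(d,j+1)$. For every $z$, the value $a=\mathsf{inr}^{d'}z$ satisfies $(a,a)\in\mathcal A_j[N]$, and the left body terminates on $a$ in fewer than $j$ steps. Hence $e'\,a$ reaches a value. ∎

## 4 A Transitive Untyped Model

In this section we define the modified model, construct interpolants for it, and use them to prove transitivity and full abstraction.

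### 4.1 The Logical Relation

The relation $\mathcal V_k[\tau]$ is defined by induction on $k$ and then on the size of the left value. We abbreviate $\mathcal E_k(\mathcal V[\tau])$ to $\mathcal E_k[\tau]$.

- At a data type $\tau$, we have $(C(\bar v),C(\bar w))\in\mathcal V_k[\tau]$ if $C\in\kappa$ and $(v_i,w_i)\in\mathcal V_k[\tau_i^C]$ for all $i$.
- We have $(\lambda x.e,g)\in\mathcal V_k[\sigma\to\tau]$ if $(e[a/x],g\,b)\in\mathcal E_j[\tau]$ for all $j<k$ and $(a,b)\in\mathcal V_j[\sigma]$.

The essential change is that components are related at the same index $k$. In addition, the right value $g$ need not be an abstraction. This is convenient because the calculus cannot test whether a value is a function without calling it.

The judgment $\Gamma\vDash e\le e':\tau$ is defined as before. It involves no typing, and it still guarantees that the left term does not get stuck.

**Theorem 4.1 (Transitivity).** If $\Gamma\vDash e_1\le e_2:\tau$ and $\Gamma\vDash e_2\le e_3:\tau$, then $\Gamma\vDash e_1\le e_3:\tau$. Hence $\sim$ is a partial equivalence relation on untyped terms.

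For well-typed terms, write $e\le_{\rm ctx}e'$ if every well-typed closing context that terminates with $e$ also terminates with $e'$.

**Theorem 4.2 (Full abstraction).** If $e$ and $e'$ have type $\tau$ in $\Gamma$, then $\Gamma\vDash e\le e':\tau$ if and only if $e\le_{\rm ctx}e'$.

Below, "by induction" without qualification means induction on $k$ and then on the size of the left value, for all types simultaneously.

**Lemma 4.3 (Fundamental lemma).** The judgment is compatible with all typing rules. In particular, every well-typed term is related to itself, and $(u,u)\in\mathcal V_\infty[\tau]$ for every value $u$ of type $\tau$.

*Proof.* Variables are immediate. For abstractions, lower the index of the substitutions and extend them by the arguments. For constructors, matches and applications, Bind reduces the claim to related values. Related data values select the same branch and have related components. A related function and argument give related applications by Step. The statement about values follows by Limit. ∎

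### 4.2 Tagging and Coercions

To make an arbitrary value safe, we compile it to a well-typed program that checks tags. The *kinds* are the four constructor families and $\mathsf{fun}$. Let

$$D=1+(D\times D)+(D+D)+\mathsf{box}\,D+(D\to D),$$

with one summand for each kind, encoded by nested binary sums.

We use two *modes*, plain ($\mathsf p$) and tagged ($\mathsf t$). For each mode $m$ and kind $\kappa$, we define evaluation contexts $\mathrm{in}^m_\kappa$ and $\mathrm{out}^m_\kappa$. In mode $\mathsf p$ both are empty. In mode $\mathsf t$, the first is the injection into $D$. The second removes that injection, and diverges on the other four.

The translation $e^m$ fixes variables and is otherwise given by

$$
\begin{aligned}
(\lambda x.e)^m&=\mathrm{in}^m_{\mathsf{fun}}[\lambda x.e^m], &
(e_1e_2)^m&=\mathrm{out}^m_{\mathsf{fun}}[e_1^m]\;e_2^m,\\
C(\bar e)^m&=\mathrm{in}^m_\kappa[C(\bar e^{\,m})], &
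(\mathsf{match}\ e\ \{C(\bar x)\Rightarrow e_C\})^m&=\mathsf{match}\ \mathrm{out}^m_\kappa[e^m]\ \{C(\bar x)\Rightarrow e_C^m\}.
\end{aligned}
$$

Thus $e^{\mathsf p}=e$, and for every value $w$, the term $w^{\mathsf t}$ is a value of type $D$.

The *coercions* $c_\tau^{mm'}$ are closed functions. At data types and at arrow types, respectively, they satisfy

$$
\begin{aligned}
c^{mm'}_\tau\,v&\to^+\mathsf{match}\ \mathrm{out}^m_\kappa[v]\ \{C(\bar x)\Rightarrow \mathrm{in}^{m'}_\kappa[C(c^{mm'}_{\tau_1^C}x_1,\dots,c^{mm'}_{\tau_n^C}x_n)]\},\\
c^{mm'}_{\sigma\to\tau}\,v&\to^+\mathrm{in}^{m'}_{\mathsf{fun}}\big[\lambda x.\,c^{mm'}_\tau(\mathrm{out}^m_{\mathsf{fun}}[v]\,(c^{m'm}_\sigma x))\big].
\end{aligned}
$$

A type has finitely many subtrees, so these equations form a finite, well-typed mutual recursion. In particular, $c^{\mathsf{tp}}_\tau$ has type $D\to\tau$. We call $c_\tau:=c_\tau^{\mathsf{pp}}$ the *wrapper* at $\tau$.

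To compare programs across modes we use an untyped relation $\mathcal U_k^{mn}$, consisting of the pairs

- $(\mathrm{in}^m_\kappa[C(\bar v)],\mathrm{in}^n_\kappa[C(\bar w)])$, where $C\in\kappa$ and $(v_i,w_i)\in\mathcal U_k^{mn}$ for all $i$;
- $(\mathrm{in}^m_{\mathsf{fun}}[\lambda x.e],\mathrm{in}^n_{\mathsf{fun}}[g])$, where $(e[a/x],g\,b)\in\mathcal E^\circ_j(\mathcal U^{mn})$ for all $j<k$ and $(a,b)\in\mathcal U_j^{mn}$.

We write $\sqsubseteq$ for $\mathcal U_\infty^{\mathsf{pp}}$.

**Lemma 4.4 (Untyped fundamental lemma).** For every term $e$ and pointwise $\mathcal U^{mn}_k$-related closing substitutions $\gamma,\gamma'$, we have $(e^m\gamma,e^n\gamma')\in\mathcal E_k^\circ(\mathcal U^{mn})$. Hence $(w^m,w^n)\in\mathcal U_\infty^{mn}$ for every value $w$.

*Proof.* We use induction on $e$. Variables, abstractions and constructors are treated as in Lemma 4.3.

For an application or a match, apply Bind to the eliminated subterm. If the resulting left value has the wrong kind, the left term never reaches a value, and Fail applies. Otherwise the $\mathrm{out}$ contexts cancel the $\mathrm{in}$ contexts on both sides. A match then selects the same branch, with related components. For an application, we apply Bind to the argument, followed by Step.

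The last statement follows by Limit. ∎

**Lemma 4.5 (Coercions).**

1. If $(v,w)\in\mathcal U_k^{mn}$, then $(c_\tau^{mm'}v,\;c_\tau^{nn'}w)\in\mathcal E_k^\circ(\mathcal U^{m'n'})$.
2. If $(v,w)\in\mathcal U_k^{\mathsf{pp}}$, then $(c_\tau v,\;w)\in\mathcal E_k^\circ(\mathcal U^{\mathsf{pp}})$.

*Proof.* We prove (1) by induction, for all modes simultaneously.

Let $\tau$ be a data type. If $v$ has the wrong kind, Fail applies. Otherwise both sides select the same constructor, and we use Bind with the induction hypothesis for each component.

At type $\sigma\to\tau$, both sides reduce to injected abstractions. Given $j<k$ and $(a,b)\in\mathcal U_j^{m'n'}$, we must relate

$$c^{mm'}_\tau(\mathrm{out}^m_{\mathsf{fun}}[v]\,(c^{m'm}_\sigma a))\quad\text{and}\quad c^{nn'}_\tau(\mathrm{out}^n_{\mathsf{fun}}[w]\,(c^{n'n}_\sigma b)).$$

If $v$ does not have kind $\mathsf{fun}$, Fail applies. Otherwise we cancel the injections and use Bind twice. The coerced arguments are related at $\mathcal U^{mn}$ by the induction hypothesis. The applications are related by the function clause for $(v,w)$ and Step. The coerced results are related at $\mathcal U^{m'n'}$ by the induction hypothesis. All indices used are at most $j<k$.

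For (2), erase the right-hand coercions from this argument. In the arrow case the right value is then $w$ itself, which the function clause permits. ∎

### 4.3 Interpolation

The next two lemmas describe changes to the right value that preserve relatedness at a fixed index.

**Lemma 4.6 (Wrapping).** If $(v,w)\in\mathcal V_k[\tau]$, then $c_\tau w\to^*w_1$ with $(v,w_1)\in\mathcal V_k[\tau]$.

*Proof.* By induction. At a data type, apply the hypothesis to the components.

At type $\sigma\to\tau$, we have $v=\lambda x.e$ and $w_1=\lambda x.c_\tau(w\,(c_\sigma x))$. Let $j<k$ and $(a,b)\in\mathcal V_j[\sigma]$. By the induction hypothesis, $c_\sigma b\to^*b_1$ with $(a,b_1)\in\mathcal V_j[\sigma]$. Hence $w_1b\to^*c_\tau(w\,b_1)$ and $(e[a/x],w\,b_1)\in\mathcal E_j[\tau]$. We conclude by Bind with the contexts $[\,]$ and $c_\tau[\,]$, using the induction hypothesis for the results. ∎

**Lemma 4.7 (Right monotonicity).** If $(v,w)\in\mathcal V_k[\tau]$ and $w\sqsubseteq w'$, then $(v,w')\in\mathcal V_k[\tau]$.

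*Proof.* By induction. At a data type, $w$ and $w'$ have the same constructor and $\sqsubseteq$-related components.

At type $\sigma\to\tau$, let $v=\lambda x.e$, $j<k$ and $(a,b)\in\mathcal V_j[\sigma]$. Suppose that $e[a/x]\to^ir_0$, where $i<j$ and $r_0$ is irreducible. Then $w\,b\to^*r$ with $(r_0,r)\in\mathcal V_{j-i}[\tau]$. Apply Lemma 4.4 to the term $y\,b$, substituting $w$ and $w'$ for $y$. By Limit, $w'b\to^*r'$ with $r\sqsubseteq r'$. The induction hypothesis gives $(r_0,r')\in\mathcal V_{j-i}[\tau]$. ∎

**Theorem 4.8 (Interpolation).** If $(v,w)\in\mathcal V_k[\tau]$, then there is a well-typed value $u:\tau$ with $(v,u)\in\mathcal V_k[\tau]$ and $(u,w)\in\mathcal V_\infty[\tau]$.

*Proof.* Let $w_1$ be the value of $c_\tau w$ given by Lemma 4.6. Lemma 4.4 gives

$$(w,w^{\mathsf t})\in\mathcal U_\infty^{\mathsf{pt}},\qquad (w^{\mathsf t},w)\in\mathcal U_\infty^{\mathsf{tp}},\qquad (w,w)\in\mathcal U_\infty^{\mathsf{pp}}.$$

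By Lemma 4.5, the three pairs

$$(c_\tau w,\;c_\tau^{\mathsf{tp}}w^{\mathsf t}),\qquad(c_\tau^{\mathsf{tp}}w^{\mathsf t},\;c_\tau w),\qquad(c_\tau w,\;w)$$

belong to $\mathcal E_\infty^\circ(\mathcal U^{\mathsf{pp}})$. Applying Limit to each in turn shows that $c_\tau^{\mathsf{tp}}w^{\mathsf t}$ reduces to a value $u$ with

$$w_1\sqsubseteq u,\qquad u\sqsubseteq w_1,\qquad w_1\sqsubseteq w.$$

The first relation and Lemma 4.7 give $(v,u)\in\mathcal V_k[\tau]$. By type preservation, $u$ has type $\tau$, so $(u,u)\in\mathcal V_\infty[\tau]$ by Lemma 4.3. Applying Lemma 4.7 with the other two relations gives $(u,w)\in\mathcal V_\infty[\tau]$. ∎

### 4.4 Transitivity and Full Abstraction

We can now follow Ahmed's argument [1], with the interpolant in place of her well-typed right value.

**Lemma 4.9 (Composition).**

1. If $(v_1,v_2)\in\mathcal V_k[\tau]$ and $(v_2,v_3)\in\mathcal V_\infty[\tau]$, then $(v_1,v_3)\in\mathcal V_k[\tau]$.
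2. If $(e_1,e_2)\in\mathcal E_k[\tau]$ and $(e_2,e_3)\in\mathcal E_\infty[\tau]$, then $(e_1,e_3)\in\mathcal E_k[\tau]$.

*Proof.* By Limit, (2) at index $k$ follows from (1) at indices at most $k$. We prove (1) by induction. Data types are handled componentwise.

At type $\sigma\to\tau$, let $v_1=\lambda x.e$, $j<k$ and $(a,b)\in\mathcal V_j[\sigma]$. Let $u$ be an interpolant for $(a,b)$. Then $(e[a/x],v_2u)\in\mathcal E_j[\tau]$, and Step gives $(v_2u,v_3b)\in\mathcal E_\infty[\tau]$. Now apply (2) at index $j$. ∎

*Proof of Theorem 4.1.* Let $\gamma,\gamma'$ be related at index $k$, and choose a pointwise interpolant $\delta$. The hypotheses give $(e_1\gamma,e_2\delta)\in\mathcal E_k[\tau]$ and $(e_2\delta,e_3\gamma')\in\mathcal E_\infty[\tau]$. Lemma 4.9 concludes the proof. ∎

*Proof of Theorem 4.2.* Soundness follows from compatibility and Limit. In particular, a closed well-typed term that reduces to a value is contextually equivalent to that value.

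For completeness we prove two claims, in which $u,u',d,d'$ are closed and have type $\tau$.

1. If $(v,u)\in\mathcal V_k[\tau]$, $u'$ is a value and $u\le_{\rm ctx}u'$, then $(v,u')\in\mathcal V_k[\tau]$.
2. If $(e_0,d)\in\mathcal E_k[\tau]$ and $d\le_{\rm ctx}d'$, then $(e_0,d')\in\mathcal E_k[\tau]$.

If $d\to^*u$, then $d'\to^*u'$ with $u\le_{\rm ctx}u'$. So (2) at index $k$ follows from (1) at indices at most $k$.

We prove (1) by induction. At a data type, contexts can test the constructor and extract the components, so the hypothesis applies componentwise. At type $\sigma\to\tau$, let $v=\lambda x.e_0$, $j<k$ and $(a,b)\in\mathcal V_j[\sigma]$, and take a well-typed interpolant $s$ for $(a,b)$. Then $(e_0[a/x],u\,s)\in\mathcal E_j[\tau]$, and (2) lets us replace $u\,s$ by $u's$. Lemma 4.3 gives $(u's,u'b)\in\mathcal E_\infty[\tau]$, and we compose by Lemma 4.9.

Finally, suppose that $e\le_{\rm ctx}e'$ and that $\gamma,\gamma'$ are related at index $k$. Take a well-typed interpolant $\delta$. Lemma 4.3 gives $(e\gamma,e\delta)\in\mathcal E_k[\tau]$ and $(e'\delta,e'\gamma')\in\mathcal E_\infty[\tau]$. Since $e\delta\le_{\rm ctx}e'\delta$, claim (2) and Lemma 4.9 give $(e\gamma,e'\gamma')\in\mathcal E_k[\tau]$. ∎

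## 5 Higher-Order Store and Control

In this section we prove transitivity for a biorthogonal Kripke relation in the style of Dreyer, Neis and Birkedal [6], with no typing conditions on terms. This relation observes only termination. Interpolants may therefore get stuck, and wrappers suffice to construct them.

### 5.1 Language and Logical Relation

We add locations $\ell$ as values, and the operations $\mathsf{ref}\,e$, $!e$ and $e:=e'$ with their usual heap semantics. Allocation chooses the least unused location, and assignment returns $()$. We also add control operators with the rules

$$K[\mathsf{callcc}\ v]\to K[v\,(\lambda x.\mathsf{abort}\ K[x])],\qquad K[\mathsf{abort}\ e]\to e.$$

Operands are evaluated from left to right, except that of $\mathsf{abort}$. A configuration $(h;e)$ *terminates* if its term reaches a value. The steps of Section 2 are called *pure*.

Types may now contain $\mathsf{ref}\,\tau$, type variables $\alpha$, and an auxiliary constant $\mathsf U$ for untyped values.

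**Worlds.** An *island* consists of a countable preorder of states, a current state, and, for each state, a set of triples $(h,h',Q)$. Here $h,h'$ are heap fragments, and $Q$ is a set of obligations $(v,w,\tau)$. The one-state island $\mathrm{cell}(\ell,\ell',\tau)$ has the triples

$$([\ell\mapsto v],\;[\ell'\mapsto w],\;\{(v,w,\tau)\})\qquad\text{for all }v,w.$$

A *world* $W$ consists of finite sets of locations $L,L'$ and a finite list of islands. A future world $W'\sqsupseteq W$ is obtained by enlarging these sets, advancing states and adding islands. Everything related at $W$ is required to mention only locations in $L$ on the left and in $L'$ on the right.

**The relations.** Fix an environment $\eta$ that assigns to each type variable a family of value relations, decreasing in $k$ and increasing in $W$.

- $(h,h')\in\mathcal H_k^W$ if the heaps have domains $L,L'$ and contain disjoint fragments, one pair for each island, with the following property. Each pair is allowed by the island's current state with some $Q$, and $(v,w)\in\mathcal V_j^W[\tau]$ for all $(v,w,\tau)\in Q$ and $j<k$.
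- $(e,e')\in\mathcal O_k^W$ if, for all $j\le k$ and $(h,h')\in\mathcal H_j^W$, termination of $(h;e)$ in fewer than $j$ steps implies termination of $(h';e')$.
- $(K,K')\in\mathcal K_k^W[\tau]$ if $(K[v],K'[w])\in\mathcal O_j^{W'}$ for all $j\le k$, $W'\sqsupseteq W$ and $(v,w)\in\mathcal V_j^{W'}[\tau]$.
- $(e,e')\in\mathcal E_k^W[\tau]$ if $(K[e],K'[e'])\in\mathcal O_j^{W'}$ for all $j\le k$, $W'\sqsupseteq W$ and $(K,K')\in\mathcal K_j^{W'}[\tau]$.

The data and function clauses of $\mathcal V_k^W$ are those of Section 4.1, with the function clause also quantifying over future worlds. Type variables are interpreted by $\eta$. Two locations are related at $\mathsf{ref}\,\tau$ if $W$ contains $\mathrm{cell}(\ell,\ell',\tau)$. Two values are related at $\mathsf U$ if they are related at $\mathsf U\to\mathsf U$ or at $\mathsf{ref}\,\mathsf U$, or if they have the same constructor and components related at $\mathsf U$. The definition is again by induction on $k$ and then on the left value.

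For terms without locations, $\Gamma\vDash e\le e':\tau$ means that $(e\gamma,e'\gamma')\in\mathcal E_k^W[\tau]$ for all $\eta$, $k$, $W$ and all $\gamma,\gamma'$ related at $(k,W)$.

An *interface type* is a type containing neither $\mathsf{ref}$ nor $\mathsf U$.

**Theorem 5.1 (Transitivity with effects).** Let $\tau$ and the types in $\Gamma$ be interface types. If $\Gamma\vDash e_1\le e_2:\tau$ and $\Gamma\vDash e_2\le e_3:\tau$, then $\Gamma\vDash e_1\le e_3:\tau$.

The programs themselves may use arbitrary references, and the islands are unrestricted.

### 5.2 Wrappers and Transitivity

The relations $\mathcal V$, $\mathcal K$ and $\mathcal E$ persist at smaller indices and in future worlds, and $\mathcal H$ and $\mathcal O$ persist at smaller indices. Consequently Val holds, Step and Expand hold for pure steps, and Fail holds when the left term gets stuck after pure steps.

Bind also holds, with its second premise quantified over future worlds. Indeed, that premise says that composing its two contexts with related continuations gives related continuations.

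**Lemma 5.2 (Untyped fundamental lemma).** Suppose that $W$ contains $\mathrm{cell}(\ell,\ell,\mathsf U)$ for every location $\ell$ in $e$. For closing substitutions $\gamma,\gamma'$ pointwise related by $\mathcal V_k^W[\mathsf U]$, we have $(e\gamma,e\gamma')\in\mathcal E_k^W[\mathsf U]$. If $e$ is a value, then $(e,e)\in\mathcal V_k^W[\mathsf U]$.

*Proof.* We use induction on $e$. Locations are related by assumption. Variables, abstractions and constructors are treated as before, which also proves the statement about values.

For $\mathsf{abort}\ e$, both continuations are discarded. We apply the induction hypothesis with the empty continuations, which are related.

For every other operation, we first apply Bind to all evaluated operands. If the left term is then stuck, Fail applies. Otherwise applications and matches proceed as before. In the remaining cases, fix related continuations $K,K'$ and related heaps at some index $j>0$. We take one step on each side and continue at index $j-1$.

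- Allocation extends the world by the two new locations and their cell island at $\mathsf U$. The old obligations persist, and the new one holds because the operands are related.
- Reading returns the contents of a cell island. These are related at index $j-1$.
- Writing replaces the triple of a cell island by one with related contents. The other islands are unaffected, by disjointness.
- For $\mathsf{callcc}$, the functions $\lambda x.\mathsf{abort}\ K[x]$ and $\lambda x.\mathsf{abort}\ K'[x]$ are related at $\mathsf U$. This is because calling them on related $a,b$, in any continuations, leads to $K[a]$ and $K'[b]$. The application case then applies. ∎

We extend wrappers to interface types by $c_\alpha=\lambda x.x$. By induction on $v$, the term $c_\tau v$ takes finitely many pure steps, and then either is stuck or is a value. In the second case we call that value $\lceil v\rceil_\tau$.

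Let $\eta_{\mathsf U}$ be the environment that treats every type variable as a synonym of $\mathsf U$. It is defined by the same induction as $\mathcal V$.

**Lemma 5.3 (Wrapping).** Let $\tau$ be an interface type.

1. For any $\eta$, if $(v,w)\in\mathcal V_k^W[\tau]$, then $\lceil w\rceil_\tau$ exists and $(v,\lceil w\rceil_\tau)\in\mathcal V_k^W[\tau]$.
2. Under $\eta_{\mathsf U}$, if $(v,w)\in\mathcal V_k^W[\mathsf U]$ and $\lceil v\rceil_\tau$ exists, then $(\lceil v\rceil_\tau,w)\in\mathcal V_k^W[\tau]$.
3. Under $\eta_{\mathsf U}$, if $(v,w)\in\mathcal V_k^W[\tau]$, then $\lceil v\rceil_\tau$ exists and $(\lceil v\rceil_\tau,w)\in\mathcal V_k^W[\mathsf U]$.

*Proof.* All three claims are immediate at type variables. The remaining cases of (1) are proved as in Lemma 4.6, which uses only Val, pure Expand and Bind.

We prove (2) and (3) together, by induction and for all worlds. Data types are handled componentwise. At type $\sigma\to\tau$, we must relate $c_\tau(v\,(c_\sigma a))$ to $w\,b$, at an index $j<k$ and in a future world. Whenever a wrapper gets stuck, Fail applies.

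For (2), $a$ and $b$ are related at $\sigma$. By (3), $\lceil a\rceil_\sigma$ and $b$ are related at $\mathsf U$. Hence so are $v\lceil a\rceil_\sigma$ and $w\,b$, by Step or Fail. Bind and (2) relate the wrapped result at $\tau$.

For (3), $a$ and $b$ are related at $\mathsf U$. By (2), $\lceil a\rceil_\sigma$ and $b$ are related at $\sigma$, so the applications are related at $\tau$. Bind and (3) relate the wrapped result at $\mathsf U$. ∎

*Proof of Theorem 5.1.* Fix $\eta$. By monotonicity, it suffices to consider substitutions $(\gamma,\gamma')$, continuations $(K,K')$ and heaps $(h,h')$ that are all related at the same $(k,W)$. Suppose that $(h;K[e_1\gamma])$ terminates in fewer than $k$ steps. Put

$$\delta(x)=\lceil\gamma'(x)\rceil_{\Gamma(x)},\qquad K''=K'[c_\tau[\,]].$$

By Lemma 5.3(1), $\delta$ is defined, and both $(\gamma,\delta)$ and $(K,K'')$ are related at $(k,W)$. The first hypothesis shows that $(h';K''[e_2\delta])$ terminates, say in $n$ steps.

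We now change to the environment $\eta_{\mathsf U}$ and to a new world $W^\circ$. Both location sets of $W^\circ$ are $\operatorname{dom}h'$, and its islands are $\mathrm{cell}(\ell,\ell,\mathsf U)$ for $\ell\in\operatorname{dom}h'$. At index $n+1$ in this world, Lemma 5.2 gives three facts.

- The heap $h'$ is related to itself, since each stored value is.
- Each $\gamma'(x)$ is related to itself at $\mathsf U$. By Lemma 5.3(2), $\delta$ and $\gamma'$ are therefore related at $\Gamma$.
- The continuation $K'$ is related to itself at $\mathsf U$, by the lemma applied to $K'[x]$ with empty continuations. By Lemma 5.3(3), $K''$ and $K'$ are therefore related at $\tau$.

The second hypothesis now applies at $(n+1,W^\circ)$, and it shows that $(h';K'[e_3\gamma'])$ terminates. ∎

## 6 Discussion and Related Work

The closest work is Ahmed's [1], which identified the problem and gave a typed relation that is transitive, sound and complete for recursive types. Theorem 3.1 shows that some change to the original model was necessary. Theorem 4.8 shows that, in our modified model, the well-typed values her argument needs can be constructed instead of assumed.

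Our construction combines several known techniques. Type-indexed wrappers are related to the syntactic projections of Birkedal and Harper [4] and to the higher-order contracts of Findler and Felleisen [7]. Translations into a universal type, with coercions at the boundary, are used in proofs of fully abstract compilation [5, 10]. The relation $\mathcal U$ is a variant of the step-indexed relation for the untyped $\lambda$-calculus presented by Pitts [11]. What we add is the use of these techniques to factor a pair of values that is related only at a finite index.

The tight connection between logical steps and computation steps is a known limitation of step-indexing, studied by Svendsen, Sieczkowski and Birkedal [12]. Our counterexample turns that limitation into a failure of transitivity. Giovannini, Ding and New [8] identify an obstruction to combining transitivity with insensitivity to steps inside guarded type theory. Our positive results do not conflict with theirs, since in Lemma 4.9 the second pair must be related at every index.

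The difficulty of composing logical relations was one motivation for the bisimulation-based method of Hur, Dreyer, Neis and Vafeiadis [9], which is aimed at reasoning across languages. Our theorems concern a single language, and they rely on programs being unable to inspect the code of functions.

Two extensions remain open. Theorem 5.1 allows free type variables but not nested quantifiers, since our wrappers do not enforce parametricity. It also excludes reference types from interfaces, since a wrapper cannot intercept writes to a shared location.

## References

1. A. Ahmed. Step-indexed syntactic logical relations for recursive and quantified types. *ESOP*, 2006.
2. A. W. Appel and D. McAllester. An indexed model of recursive types for foundational proof-carrying code. *ACM TOPLAS* 23(5), 2001.
3. N. Benton and C.-K. Hur. Biorthogonality, step-indexing and compiler correctness. *ICFP*, 2009.
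4. L. Birkedal and R. Harper. Relational interpretations of recursive types in an operational setting. *Information and Computation* 155, 1999.
5. D. Devriese, M. Patrignani and F. Piessens. Fully-abstract compilation by approximate back-translation. *POPL*, 2016.
6. D. Dreyer, G. Neis and L. Birkedal. The impact of higher-order state and control effects on local relational reasoning. *Journal of Functional Programming* 22, 2012.
7. R. B. Findler and M. Felleisen. Contracts for higher-order functions. *ICFP*, 2002.
8. E. Giovannini, T. Ding and M. S. New. Denotational semantics of gradual typing using synthetic guarded domain theory. *POPL*, 2025. arXiv:2411.12822.
9. C.-K. Hur, D. Dreyer, G. Neis and V. Vafeiadis. The marriage of bisimulations and Kripke logical relations. *POPL*, 2012.
10. M. S. New, W. J. Bowman and A. Ahmed. Fully abstract compilation via universal embedding. *ICFP*, 2016.
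11. A. M. Pitts. Step-indexed biorthogonality: a tutorial example. *Dagstuhl Seminar Proceedings* 10351, 2010.
12. K. Svendsen, F. Sieczkowski and L. Birkedal. Transfinite step-indexing: decoupling concrete and logical steps. *ESOP*, 2016.
13. A. Timany, R. Krebbers, D. Dreyer and L. Birkedal. A logical approach to type soundness. *Journal of the ACM* 71(6), 2024.
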